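\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\RTC}{\mathit{RTC}}
\newcommand{\Ind}{\mathsf{RTC}_G}
\newcommand{\IndAll}{\mathsf{RTC}^{<\omega}_G}
\newcommand{\Cyc}{\mathsf{CRTC}^{\omega}_G}
\newcommand{\Lone}{\mathcal{L}_{\mathsf{RTC}}}
\newcommand{\Lall}{\mathcal{L}^{<\omega}_{\mathsf{RTC}}}
\newcommand{\Nb}{\mathrm{Nb}}

\begin{document}

\title{Cyclic Proofs Exceed Transitive Closure Induction of Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cohen and Rowe gave a cyclic proof system for transitive closure logic, and showed that it subsumes explicit induction and is equivalent to it under arithmetic. We show that without arithmetic the gap between the two survives substantial strengthenings of the explicit system. There is a sequent with a cyclic proof, using only the closure of one binary relation, that explicit induction cannot prove even with closure operators of \emph{every} arity. Moreover, for every $m$ there is such a sequent that remains unprovable after adding all valid $m$-variable axiom schemes of the original logic. Hence no finite set of these schemes captures cyclic provability. In contrast, a pairing function makes the two systems equivalent.
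\end{abstract}

\section{Introduction}

There are two common ways to build induction into a proof system. One is an explicit rule, whose user must supply an invariant. The other is to let proofs contain cycles, and to accept those in which every infinite path exhibits an infinite descent. Cycles simulate the explicit rule with little effort, and the basic question about any such pair of systems is whether the converse holds.

For first-order logic with inductive definitions, Brotherston and Simpson \cite{BS} conjectured that it does. This is true in the presence of arithmetic \cite{BT17,Simpson}, and there are direct translations when the logic has a well-founded order with which to measure the descent \cite{GO,LW,SD}. It is false in general, as Berardi and Tatsuta \cite{BT19} showed with their 2-Hydra statement. That statement, however, becomes provable once an order relation is added to the inductive definitions.

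Transitive closure logic has no fixed list of definitions, since its closure operator applies to every formula. Cohen and Rowe \cite{CR18,CR20} introduced a cyclic system $\Cyc$ for it. They proved that $\Cyc$ contains the explicit system $\Ind$, and that the two agree under arithmetic. They observed that 2-Hydra is provable in $\Ind$, and left the general comparison open, both for the plain systems and for those with a pairing function. Das and Girlando \cite{DG} later showed that cut is not admissible in the cyclic system, which does not decide the comparison.

A separation of $\Ind$ from $\Cyc$ might have a shallow cause. The logic closes only binary relations, whereas closures of relations on tuples are more expressive \cite{Avron}. Alternatively, $\Ind$ might simply lack some valid induction principle. We rule out both explanations. We define sequents $H_k$, for $k\ge4$, which have cyclic proofs but cannot be proved by explicit induction with closure operators of all arities (Theorem~\ref{thm:arity}). Furthermore, $H_k$ remains unprovable when we also add every valid scheme of the original logic with at most $k-3$ variables (Theorem~\ref{thm:main}). We complement this by showing that the systems with pairs are equivalent (Theorem~\ref{thm:pairs}). Thus pairs, which serve in \cite{CR18} to encode the operators of higher arity, add more proof strength than those operators do.

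From Berardi and Tatsuta we take the idea of a Hydra statement, and the plan of refuting it in a Henkin model with a form of quantifier elimination. Our statements and model are different. The model is a generic forest in which every formula, whatever closures it contains, depends only on a bounded neighbourhood of its arguments. The proof rests on the fact that a path in a definable relation holds only boundedly many points at a time. This feature of linear recursion is familiar from lower bounds for linear Datalog \cite{AC,Dalmau}.

Section~\ref{sec:logic} recalls the logic, and Section~\ref{sec:hydra} gives the sequents and their cyclic proofs. Section~\ref{sec:model} constructs the counter-model, and Section~\ref{sec:schemes} shows that it satisfies the valid schemes. Section~\ref{sec:pairs} treats pairs, and Section~\ref{sec:concl} concludes.

\section{Transitive Closure Logic and its Proof Systems}\label{sec:logic}

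The language $\Lall$ extends first-order logic with equality by the formulas $(\RTC_{\bar x,\bar y}\,\varphi)(\bar s,\bar t)$, where the four tuples have a common length $j\ge1$. In the \emph{standard} semantics this formula says that a finite, possibly empty, $\varphi$-path leads from $\bar s$ to $\bar t$. The language $\Lone$ of \cite{CR18} is the fragment with $j=1$.

\begin{definition}[Explicit Induction]
Abbreviate $(\RTC_{\bar x,\bar y}\,\varphi)$ by $\varphi^*$. The system $\IndAll$ extends the classical sequent calculus with equality, cut and substitution by the axioms $\Gamma\Rightarrow\Delta,\varphi^*(\bar s,\bar s)$ and the rules
\begin{gather*}
\frac{\Gamma\Rightarrow\Delta,\varphi^*(\bar s,\bar u)\qquad\Gamma\Rightarrow\Delta,\varphi(\bar u,\bar t)}{\Gamma\Rightarrow\Delta,\varphi^*(\bar s,\bar t)}
\\[1ex]
\frac{\Gamma,\psi(\bar x),\varphi(\bar x,\bar y)\Rightarrow\Delta,\psi(\bar y)}{\Gamma,\psi(\bar s),\varphi^*(\bar s,\bar t)\Rightarrow\Delta,\psi(\bar t)}\quad(\bar x,\bar y\text{ fresh}).
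\end{gather*}
Its restriction to $\Lone$ is $\Ind$.
\end{definition}

\begin{definition}[Cyclic Proofs]
The system $\Cyc$ for $\Lone$ replaces the induction rule by the \emph{unfolding} rule
\[
\frac{\Gamma,s=t\Rightarrow\Delta\qquad\Gamma,\varphi^*(s,z),\varphi(z,t)\Rightarrow\Delta}{\Gamma,\varphi^*(s,t)\Rightarrow\Delta}\quad(z\text{ fresh}).
\]
A \emph{trace} follows a closure formula in the antecedents along a path. At a substitution $\theta$ it passes from $\tau\theta$ to $\tau$. At an unfolding of the traced formula it \emph{progresses} from $\varphi^*(s,t)$ to $\varphi^*(s,z)$. Elsewhere it is unchanged. A proof is a finite derivation graph in which every infinite path is, from some point on, followed by a trace that progresses infinitely often.
\end{definition}

The cyclic system is sound for the standard semantics \cite{CR18}. In the \emph{Henkin} semantics, a structure comes with a family of admissible relations. The formula $\varphi^*(\bar s,\bar t)$ holds if $\bar t$ belongs to every admissible relation that contains $\bar s$ and is closed under $\varphi$. One requires every relation definable with parameters to be admissible. The rules of $\IndAll$ are then plainly sound.

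\begin{definition}[Schemes]
An \emph{$m$-variable scheme} is a sentence of $\Lone$, in any relational signature, that uses at most $m$ variables. It is \emph{valid} if it is true in all standard structures. Its \emph{instances} are obtained by replacing its predicate letters, without capture, by formulas of $\Lall$. These formulas may have further free variables, and any number of bound ones.
\end{definition}

A rule with arbitrary side formulas, such as the induction rule of $\Ind$, can be expressed as a scheme saying that its premises imply its conclusion, with the eigenvariables universally quantified in each premise.

\section{The Hydra Sequents}\label{sec:hydra}

Fix $k\ge4$. The signature has a constant $r$ and predicates $E$, $S$ and $Y$ of arities $2$, $k$ and $k+1$. Write $R(x)$ for $(\RTC_{u,v}\,E(u,v))(r,x)$.

\begin{definition}[The Sequent $H_k$]
Let $\Theta$ consist of the universal closures of
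\begin{align}
&S(\bar x)\to\textstyle\bigwedge_i x_i\ne r,\tag{H0}\\
&S(\bar x)\wedge\textstyle\bigwedge_iE(y_i,x_i)\to\bigvee_iY(\bar y,y_i),\tag{H1}\\
&\neg Y(\bar y,r),\tag{H2}\\
&Y(\bar y,z)\wedge E(z',z)\to Y(\bar y,z')\vee\textstyle\bigvee_{\bar w}S(\bar w),\tag{H3}
\end{align}
where $\bar w$ ranges over the $k$-tuples of variables from $\bar y,z,z'$ in which $z$ or $z'$ occurs. Then $H_k$ is the sequent $\Theta,S(\bar x),R(x_1),\dots,R(x_k)\Rightarrow{}$.
\end{definition}

We call a tuple in $S$ a \emph{seed}. A tuple $\bar y$ with $E(y_i,x_i)$ for all $i$ is a \emph{state} of the seed $\bar x$, and $\{z:Y(\bar y,z)\}$ is its \emph{region}. So the region of a state contains one of its entries and omits $r$, and every edge leaving the region produces a seed.

\begin{proposition}\label{prop:cyclic}
$H_k$ is provable in $\Cyc$.
\end{proposition}
\begin{proof}
Let $H'$ be the sequent $\Theta,Y(\bar y,z),R(y_1),\dots,R(y_k),R(z)\Rightarrow{}$. In $H_k$, unfold each $R(x_i)$ to $R(y_i)$. The left premises are closed by (H0). By (H1), what remains reduces to the substitution instances $z:=y_i$ of $H'$.

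After cutting in $z=z$, the sequent $H'$ is the instance $z^*:=z$ of the sequent with the additional antecedents $z^*=z$ and $R(z^*)$. The trace on $R(z)$ thus continues to both $R(z)$ and $R(z^*)$. Unfold $R(z^*)$ to $R(z')$. The left premise is closed by (H2). By (H3), the right premise reduces to the instance $z:=z'$ of $H'$ and the instances $\bar x:=\bar w$ of $H_k$. This closes the graph.

An infinite path that visits $H_k$ finitely often ends in the loop through $H'$, where the trace on $R(z)$ progresses in each round. Suppose a path visits $H_k$ infinitely often. Each $R(x_i)$ at one visit is reached by a progressing trace from some $R(x_{i'})$ at the previous visit. K\"onig's lemma gives an infinitely progressing trace.\qed
\end{proof}

\section{A Henkin Counter-model for All Arities}\label{sec:model}

\subsection{Sparse Forests}

From now on $E$ is the edge relation of an undirected graph. Distances are graph distances, and are infinite between components. The distance between two $k$-tuples is the maximum of the distances between corresponding entries. A tuple \emph{lies in} a set if all its entries do.

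\begin{definition}[Patches and Forests]
A \emph{budget} is a non-decreasing function $f:\mathbb N\to\mathbb N$ with $64\le f(d)\le64+\sqrt d$. An \emph{$f$-patch} is a countable model of $\Theta$ whose graph is acyclic with degrees at most $4$, and in which every set of seeds of finite diameter $d$ has at most $f(d)$ members. An \emph{$f$-forest} is a $4$-regular $f$-patch in which $Y(\bar y,z)$ holds only when $\bar y$ is a state. Its components are called \emph{trees}.
\end{definition}

Tuples of \emph{parameters} $\bar p$ always include $r$. We write $\Nb_n(\bar p)$ for the substructure on the points within distance $n$ of an entry of $\bar p$. Its isomorphism type, with $\bar p$ named, is the \emph{$n$-type} of $\bar p$, and $\equiv_n$ denotes equality of $n$-types. There are finitely many $n$-types of each length. A \emph{local condition} of radius $n$ is a set of $n$-types.

Since $\Theta$ is universal, $\Nb_n(\bar p)$ in an $f$-forest is an $f$-patch. If $\bar p$ has length $l$, this patch has at most $l^kf(2n)$ seeds, and its components have diameter at most $l(2n+1)$.

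\begin{lemma}[Completion]\label{lem:completion}
Every $f$-patch $U$ extends, as a graph, to an $f$-forest with one tree for each component of $U$. This forest has the same seeds as $U$, and the same values $Y(\bar y,z)$ for states $\bar y$ of $U$ and $z\in U$.
\end{lemma}
\begin{proof}
Attach fresh trees to make all degrees $4$. For a state lying in $U$, give each new point the value of the nearest point of $U$. Give every other state the complement of the tree of $r$ as its region, and make $Y$ false on non-states. Only (H1) for these other states needs an argument. The component of $r$ in $U$ is a connected model of $\Theta$, so no seed lies in it, by Proposition~\ref{prop:cyclic} and soundness. Hence every state has an entry outside the tree of $r$.\qed
\end{proof}

In particular, completing $\Nb_{n+1}(\bar p)$ preserves the $n$-type of $\bar p$.

Given a sequence of pointed $f$-forests, K\"onig's lemma provides a pointed $f$-forest that is, for each $n$, $\equiv_n$-equivalent to infinitely many of them. So the $\equiv_n$-classes generate a compact topology, whose clopen sets are given by the local conditions.

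We describe closures by paths that may jump between tuples of the same type.

\begin{definition}[Programs and Chains]
A \emph{program} consists of local conditions $\alpha(\bar p,\bar a)$, $\varphi(\bar p,\bar a,\bar b)$ and $\omega(\bar p,\bar b)$ of some radius $\rho$, where $\bar a$ and $\bar b$ have equal length. For $N\ge\rho$, an \emph{$N$-chain} for a pointed $f$-forest $(A,\bar p)$ is a sequence of pointed $f$-forests $(M_\tau,\bar p,\bar a_\tau,\bar b_\tau)$, $1\le\tau\le T$, such that:
\begin{itemize}
\item $(M_\tau,\bar p)\equiv_N(A,\bar p)$, and either $\varphi(\bar p,\bar a_\tau,\bar b_\tau)$ holds or $\bar a_\tau=\bar b_\tau$;
\item $\alpha(\bar p,\bar a_1)$ and $\omega(\bar p,\bar b_T)$ hold;
\item $(M_\tau,\bar p\bar b_\tau)\equiv_N(M_{\tau+1},\bar p\bar a_{\tau+1})$ for $\tau<T$.
\end{itemize}
The entries of $\bar a_\tau\bar b_\tau$ are the \emph{pebbles} at time $\tau$, and an isomorphism $\theta_\tau$ witnessing the last condition is a \emph{jump}. We say that $(A,\bar p)$ is \emph{$f$-accepted} if it has an $N$-chain for every $N\ge\rho$.
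\end{definition}

Having an $N$-chain depends only on the $N$-type, so acceptance is a closed condition. Our aim is to choose $f$ so that it is also open.

\subsection{Moving Points in a Tree}

We view $\{0,1,2\}^*$ as the ternary tree. The first lemma steers a small moving set away from certain parts of the tree. The second separates such a set from the root by a sparse cut.

\begin{lemma}[Steering]\label{lem:steer}
Let $X_1,\dots,X_T$ be sets of at most $c$ words. There are automorphisms $\gamma_\tau$ of the tree such that $\gamma_\tau$ and $\gamma_{\tau+1}$ agree on $X_\tau\cap X_{\tau+1}$, and each word in $\gamma_\tau(X_\tau)$ has fewer than $c$ occurrences of the letter $2$.
\end{lemma}
\begin{proof}
We use induction on the greatest length of a word. Let $P_\tau$ be the set of first letters of words in $X_\tau$, and call $\tau$ \emph{solo} if $|P_\tau|=1$. We choose permutations $\sigma_\tau$ of the letters. Start with one that does not send the letter of the first solo time to $2$. Change it only just after a solo time, keeping the image of that time's letter, and so that the letter of the next solo time is not sent to $2$. Then $\sigma_\tau$ and $\sigma_{\tau+1}$ agree on $P_\tau\cap P_{\tau+1}$.

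Consider a letter $e$ and a maximal interval of times on which $e\in P_\tau$. The image $\sigma_\tau(e)$ is constant on it. If this image is $2$, the interval has no solo time, so the sets $\{w:ew\in X_\tau\}$ have at most $c-1$ members. Apply the induction hypothesis to these sets, with bound $c-1$ in this case and $c$ otherwise.\qed
\end{proof}

\begin{lemma}[Sparse Cuts]\label{lem:cut}
Let $X_1,\dots,X_T$ be sets of at most $c$ words, and let $\lambda\ge1$. There are sets $Z_\tau$ of words with lengths in $[\lambda,c\lambda]$ such that:
\begin{enumerate}
\item[(a)] every word in $X_\tau$ of length at least $c\lambda$ has a prefix in $Z_\tau$;
\item[(b)] every word in $X_\tau\cap X_{\tau+1}$ has the same prefixes in $Z_\tau$ as in $Z_{\tau+1}$;
\item[(c)] no three members of $Z_\tau$ are pairwise at distance less than $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Let $P_\tau$ be the set of prefixes of length $\lambda$ of words in $X_\tau$. A \emph{visit} is a word $w$ together with a maximal interval $I$ on which $w\in P_\tau$. It is \emph{solo} if $P_\tau=\{w\}$ for some $\tau\in I$. For a solo visit, put $w$ into $Z_\tau$ throughout $I$. During any other visit, at most $c-1$ words of each $X_\tau$ extend $w$, and we apply the induction hypothesis below $w$ on $I$. This gives (a) and (b).

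Among three intervals with a common point, one is covered by the other two. So at most two solo visits are in progress at any time. The words added recursively below $w$ are at distance at least $\lambda$ from all other members of $Z_\tau$. This gives (c).\qed
\end{proof}

\subsection{Transporting Chains}

The next lemma is the core of the construction. It transfers chains from $A$ to a forest $B$ that looks like $A$ near the parameters. The difficulty is that $B$ may have further seeds, and may connect parameters that $A$ keeps apart. Regions must then acquire new boundaries, these need new seeds, and the program must see none of them.

\begin{lemma}[Transport]\label{lem:transport}
Fix a program and a bounded budget $g$, and let $(A,\bar p)$ be $g$-accepted. There is $n$ such that for every unbounded budget $f\ge g$ there is $n'$ with the following property. Suppose $B$ is an $f$-forest with $(B,\bar p)\equiv_n(A,\bar p)$, and parameters in different trees of $A$ are at distance at least $n'$ in $B$. Then $(B,\bar p)$ is $f$-accepted.
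\end{lemma}
\begin{proof}
Let $l$ be the number of parameters, $J$ the number of pebbles at each time, and $\rho$ the radius of the program. The \emph{depth} of a point is its distance from $\bar p$, possibly infinite.

\paragraph{Step 1: Constants.}
Discard the trees of $A$ that contain no parameter. Then $A$ has finitely many seeds. Choose $n_0$ such that their entries have depth less than $n_0-1$, and $\Nb_{n_0}(\bar p)$ meets each tree in a connected set. The deeper points form finitely many ternary trees, the \emph{cones}, and each region is constant on each cone. Put
\[
s=(l+J)^k\max g,\qquad C=l+J+5ks,\qquad\rho'=\rho+J+3.
\]
Let $\pi(e)$ be the probability that a random word of length $e$ has fewer than $C$ occurrences of $2$. It decays exponentially, so we can choose $n>n_0+\rho'+1$ with
\begin{equation}\label{eq:sum}
\sum_{d\ge n}\bigl(l^2+l^k(64+\sqrt{2d})\bigr)\,\pi(d-n_0-\rho'-1)<1.
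\end{equation}
Given $f$, choose $L\ge1$ with $f(L)\ge s+64sl^2$. Let $n'\ge3n$ be large enough for the choice of slots in Step~2.

Now let $B$ be as in the statement, and let $N\ge n+2$. We shall construct an $(N-2)$-chain for $B$. We may replace $B$ by the completion of $\Nb_{N+1}(\bar p)$. Put $\delta=(l+J)(2N+1)$.

\paragraph{Step 2: The geometry of $B$.}
A \emph{bridge} is a geodesic of $B$ between parameters from different trees of $A$. A \emph{gate} is an edge of a bridge from depth $n$ to depth $n+1$. There are at most $l^2$ bridges and at most $l^2$ gates. After deleting the gates, call the components containing parameters \emph{pieces}, and let $B^\circ$ be their union. Extending the isomorphism of $n$-neighbourhoods, we regard $B^\circ$ as a subgraph of $A$ too. Since $n'\ge3n$,
\begin{equation}\label{eq:piece}
\text{a path from one piece to a point $z$ of another has length}\ge\text{depth}(z).
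\end{equation}
For each $c\in\{1,\dots,s\}$ choose a set $F_c$ consisting of one edge on each bridge. We call these edges \emph{slots}, and take them at distance more than $L$ from $B^\circ$ and from each other. Only boundedly many points of a bridge have depth at most $n+L$, so a greedy choice succeeds if $n'$ is large. Each component of $B-F_c$ contains at most one piece.

Call a seed of $B$ \emph{extra} if it does not lie in $\Nb_n(\bar p)$, and select a deepest entry of each extra seed. Let $F$ consist of the selected entries and the shallower ends of the gates. The points of $F$ have depth at least $n$, and at most $l^2+l^kf(2d)$ of them have depth $d$. Label the children of each point of each cone by $0,1,2$ at random. By \eqref{eq:sum}, we can fix a labelling under which, for every point of $F\cap B^\circ$, its ancestor $\rho'$ levels up has at least $C$ occurrences of $2$.

A \emph{key} is a walk $(u_0,\dots,u_a)$ in $B$ with $a\le J$, where $u_0$ is adjacent to a selected entry or to an end of a slot. There are finitely many keys. To each we allot $2J+1$ private \emph{bands}, which are intervals of depths of length $(l+J)4^{N+1}(\delta+1)$. We place all bands deeper than $N+J+3+\delta$ and more than $\delta$ apart, with longer keys receiving shallower bands. Let $D_1$ be a depth beyond all bands, and put $D=D_1+\delta+2$.

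\paragraph{Step 3: A normal form for the given chain.}
Take an $N^*$-chain of $g$-forests for $A$, with $N^*>(l+J)(2D+3)$. Replace each $M_\tau$ by the completion of $\Nb_{D+1}(\bar p\bar a_\tau\bar b_\tau)$. The result is a $D$-chain in which each $M_\tau$ has at most $s$ seeds, and two parameters share a tree exactly when they do in $A$. Identify the parameter trees of each $M_\tau$ with those of $A$, so that up to depth $D$ the structures agree and the jumps are the identity.

In $M_\tau$, \emph{mark} the parameters, the pebbles, and the entries of seeds together with their neighbours. At most $C$ points are marked. Apply Lemma~\ref{lem:steer} to the marked points in each cone, and move each $M_\tau$ by the resulting automorphisms. By the choice of labelling we obtain:
\begin{description}
\item[(N1)] The marked points of finite depth, and the geodesics joining them to the parameters of their tree, lie in $B^\circ$. They are at distance more than $\rho'$ from $F$ and from $B\setminus B^\circ$.
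\end{description}
The jump $\theta_\tau$ still fixes each marked point of depth at most $D$ whose image is marked. Restrict it to $\Nb_N(\bar p\bar b_\tau)$. The relations on this set are determined by the seeds and states in it, the edges in it across which their regions change, and the values of those regions at $\bar p\bar b_\tau$. By (H3), all the points involved are marked, and so are their images. Hence $\theta_\tau$ remains an isomorphism when we redefine it as the identity on every component lying within depth $D$. Thus:
\begin{description}
\item[(N2)] The jumps are the identity up to depth $D-\delta$, and they preserve the value $\min(\text{depth},D+1)$.
\end{description}

\paragraph{Step 4: Cuts and tasks.}
Let $G_\tau$ be the graph of $M_\tau$ with its parameter trees replaced by $B$. The \emph{bag} at time $\tau$ is the set of points of $G_\tau$ within distance $N$ of $\bar p\bar a_\tau\bar b_\tau$. By \eqref{eq:piece}, a point common to $G_\tau$ and $M_\tau$ has the same distance from this tuple in both graphs, and likewise from $\bar p\bar a_\tau$ and from $\bar p\bar b_\tau$. The other points of the bag have depth at most $2N$.

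For each band $\beta$, apply Lemma~\ref{lem:cut} with $\lambda=\delta+1$ to the bags, below each point of $A$ at the top of $\beta$. Let $Z^\beta_\tau$ be the union of the resulting cuts. Let $\Sigma^\beta_\tau$ consist of the points of the bag that are deeper than $\beta$, or lie at or below a point of $Z^\beta_\tau$. Every edge of the bag across which $\Sigma^\beta_\tau$ changes has an end in $Z^\beta_\tau$.

A \emph{task} consists of a key, an interval of times and one of the key's bands. Each one-point key has a task with interval $[1,T]$. For a task with key $\kappa$ and interval $I$, choose the band $\beta$ so that the bags at the first and last times of $I$ do not meet it. This is possible because a bag meets at most $J$ bands. Then, for each maximal subinterval $I'\subseteq I$ on which the bags meet $\beta$, and each one-step extension $\kappa u$ of $\kappa$, create a task with key $\kappa u$ and interval $I'$.

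Throughout a task with key $(u_0,\dots,u_a)$, the bag meets the $a$ distinct bands of its ancestor tasks. If $a=J$ it can meet no further band, so the recursion stops within the available keys. At each time a key $\kappa$ has at most one task. We write $\Sigma_\tau(\kappa)$ for $\Sigma^\beta_\tau$, where $\beta$ is the band of that task.

\paragraph{Step 5: The new relations.}
At time $\tau$ we use four kinds of seed. Regions need only be specified on the bag.
\begin{enumerate}
\item \emph{The seeds of $B$.} A state of a seed of $A$ takes its region from $B$ up to depth $D_1$, and from $M_\tau$ beyond. A state of an extra seed has an entry $u$ that is a one-point key. We fix one, and use the region in $B$ minus $\Sigma_\tau(u)$.

\item \emph{Moving seeds}, which are the seeds of $M_\tau$ that are not seeds of $A$. Each has an entry of depth greater than $D$. A moving seed lying in the domain of $\theta_\tau$ continues as its image. This divides the moving seeds into \emph{histories}, each occupying an interval of times. At most $s$ histories are present at once, so we can number them from $1$ to $s$ with simultaneous histories numbered differently.

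A state of a moving seed keeps its region from $M_\tau$ on the points common to $M_\tau$ and $G_\tau$. Let $c$ be the least number of one of its seeds. A point of $B\setminus B^\circ$ takes the value of the nearest point of the piece in its component of $B-F_c$. It is outside the region if there is no such piece.

\item \emph{Bridge seeds.} For each history fix three coordinates $i_0,i_1,i_2$. The entry $i_0$ has depth greater than $D$. At the first time of the history, the entry $i_1$ is outside the range of the preceding jump. At its last time, the entry $i_2$ is outside the domain of the following jump. If there is no such jump, use $i_0$ instead.

For a history numbered $c$, each state $\bar y$ of its current seed, and a fixed end $u$ of each slot in $F_c$, add the seed $(y_{i_0},y_{i_1},y_{i_2},u,\dots,u)$. Here we use $k\ge4$. A state $\bar v$ of a bridge seed has region $\Sigma_\tau(v_k)$.

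\item \emph{Cut seeds.} For each current task, with band $\beta$ and key $\kappa$ ending in $u$, and each $z\in Z^\beta_\tau$ in the bag, add the seed $(z,u,\dots,u)$. A state $\bar v$ of this seed has region $\Sigma_\tau(\kappa v_k)$. This is defined because the bag meets $\beta$.
\end{enumerate}
Seeds of different kinds have no state in common, by the depths of their entries and the position of the slots. Let $P_\tau$ be the resulting structure on the bag, with $Y$ false on non-states.

\paragraph{Step 6: Verification.}
We begin with the states of $A$. If the region in $B$ of such a state changes across an edge not lying in $\Nb_n(\bar p)$, then by (H3) that edge has an end in $F$. All points of $F$ have depth at most $N+1$. A point of the bag of finite depth greater than $2N+2$ shares its ancestors up to depth $N+2$ with a pebble. So by (N1) the regions in $B$ and in $A$ agree at such points, and also within distance $\rho$ of the marked points of finite depth. In particular, no boundary arises at depth $D_1$.

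\emph{Axioms.} For (H0), the entries $i_1$ and $i_2$ of a history are never adjacent to $r$, and the other entries of bridge and cut seeds are also far from $r$. Axiom (H1) is inherited for the first two kinds. For the other two, the first entry of a state is deeper than the band defining its region. Axiom (H2) is clear. For (H3), each boundary edge in the bag is inherited from $B$ or $M_\tau$ together with its seed, or is a slot served by a bridge seed, or bounds a set $\Sigma_\tau(\kappa)$. In the last case $\kappa$ ends in an entry of the state, so a cut seed serves.

\emph{Sparsity.} A set of seeds of finite diameter $d$ in $P_\tau$ has $d\le\delta$. By the spacing of depths, it consists of seeds of $B$, or of cut seeds of one task, or of moving and bridge seeds. In the first case it obeys $f$. In the second it has at most two members, by Lemma~\ref{lem:cut}(c). In the third it has at most $s+64sl^2\le f(L)$ members, which suffices if $d\ge L$. If $d<L$, it consists either of moving seeds, and obeys $g$, or of the at most $64$ bridge seeds of one slot. So $P_\tau$ is an $f$-patch.

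\emph{Types.} Each extra, bridge or cut seed, and each of its states, has an entry within distance $J+2$ of $F\cup(B\setminus B^\circ)$. By (N1), none of them lies in $\Nb_\rho(\bar p\bar a_\tau\bar b_\tau)$. So this tuple has the same $\rho$-type in $P_\tau$ as in $M_\tau$. Also, $P_\tau$ agrees with $B$ on $\Nb_N(\bar p)$.

\emph{Jumps.} Extend $\theta_\tau$ by the identity on $B\setminus B^\circ$. By (N2) this gives a graph isomorphism between the new $N$-neighbourhoods of $\bar p\bar b_\tau$ and $\bar p\bar a_{\tau+1}$. We claim that it matches the seeds lying in the $(N-1)$-neighbourhoods. This is clear for the first two kinds. If a bridge seed lies there at time $\tau$, then the entry $i_2$ of its history is in the domain of $\theta_\tau$, so the history continues. If a cut seed lies there, then the bags at $\tau$ and $\tau+1$ both meet its band. So its task and the tasks just below it continue, and the seed persists by Lemma~\ref{lem:cut}(b). The arguments from $\tau+1$ to $\tau$ are symmetric, using $i_1$.

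The states in the $(N-2)$-neighbourhoods therefore correspond. So do their regions there: history numbers are preserved, the sets $\Sigma^\beta$ are preserved by (N2) and Lemma~\ref{lem:cut}(b), and the remaining values come from $B$ or from the original jump. Hence the completions of the $P_\tau$ form an $(N-2)$-chain for $B$.\qed
\end{proof}

\subsection{Locality and the Counter-model}

\begin{proposition}\label{prop:local}
There is a budget $f$ such that, for every program, $f$-acceptance is a local condition.
\end{proposition}
\begin{proof}
The \emph{size} of a program is the maximum of its radius and its numbers of parameters and pebbles. There are finitely many programs of each size. We define bounded budgets $f_i$, starting from the constant $f_{64}=64$.

Suppose $f_i$ is given. For each program of size at most $i$ and each $f_i$-accepted $A$, take $n(A)\ge i$ as in Lemma~\ref{lem:transport}. By compactness there is $N_i\ge i$ such that, for each of these programs, every pointed $f_i$-forest with an $N_i$-chain is $\equiv_{n(A)}$-equivalent to some $f_i$-accepted $A$ with $n(A)\le N_i$. Choose $\Lambda_i$ greater than $i^2$, $2i(2N_i+3)$ and all earlier $\Lambda$'s. Let $f_{i+1}$ agree with $f_i$ up to $\Lambda_i$, and equal $i+1$ beyond it. The limit $f$ is an unbounded budget.

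Let $(B,\bar p)$ be $f$-accepted. Choose $i\ge64$ exceeding the size of the program and all finite distances between parameters. Replace $B$, and each member of an $N_i$-chain for it, by the completion of the $(N_i+1)$-neighbourhood of its distinguished tuple. These completions are $f_i$-forests, by the choice of $\Lambda_i$. So $(B,\bar p)\equiv_{n(A)}(A,\bar p)$ for some $f_i$-accepted $A$. By the choice of $i$, parameters in different trees of $A$ are in different trees of $B$. Lemma~\ref{lem:transport} now applies to every pointed $f$-forest with the same $\max(n(A),n')$-type as $(B,\bar p)$. Thus acceptance is open as well as closed.\qed
\end{proof}

We fix this $f$, and omit it from the terminology. A forest $M$ is \emph{rich} if, whenever a local condition $\psi(\bar p,\bar a)$ with $\bar p$ in $M$ has a solution $\bar a$ in some forest containing the trees of $\bar p$, it has a solution in $M$. Suppose two forests overlap in a union of trees containing $r$. Then their union, with $S$ and $Y$ false on all other tuples, is again a forest. Iterating this countably often extends any forest to a rich one by adding trees.

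In a rich forest, we declare a relation admissible if a local condition with parameters defines it.

\begin{lemma}[Locality]\label{lem:henkin}
For every formula $\psi$ of $\Lall$ there is a local condition $[\psi]$ that defines it in every rich forest. Hence rich forests are Henkin structures.
\end{lemma}
\begin{proof}
We use induction on formulas. Atoms and Boolean connectives are immediate. For $\exists\bar a\,\psi$, consider the program $([\psi],\bot,\top)$. By compactness, $\bar p$ is accepted exactly when $[\psi]$ has a solution in some forest containing the trees of $\bar p$. This is local by Proposition~\ref{prop:local}, and it expresses the quantifier in rich forests.

For $\varphi^*(\bar s,\bar t)$, let $\bar p$ consist of $r$ and the values of the free variables. Consider the program $(\bar a=\bar s,\ [\varphi],\ \bar b=\bar t)$. We show that the formula holds in a rich forest $M$ exactly when $(M,\bar p)$ is accepted.

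Suppose there is no $N$-chain. Consider the sequences that satisfy all the conditions on an $N$-chain except $\omega$. Let $X$ be the set of $\bar b$ in $M$ such that $\bar p\bar b$ has the $N$-type of $\bar p\bar b_T$ in one of them. Then $X$ is admissible, contains $\bar s$, is closed under $\varphi$, and omits $\bar t$.

Conversely, suppose $(M,\bar p)$ is accepted. Let $X$ be admissible, contain $\bar s$ and be closed under $\varphi$. Replace it by the intersection of all such relations that are defined by the same condition with other parameters. By the quantifier case, $X$ is now defined by a local condition $\xi(\bar p,\bar a)$. The condition $\xi(\bar p,\bar a)\wedge[\varphi](\bar p,\bar a,\bar b)\wedge\neg\xi(\bar p,\bar b)$ has no solution in $M$. By the quantifier case again, for large $N$ it has none in any forest whose parameters have the same $N$-type. So along an $N$-chain, $\xi$ holds at the start and is preserved by steps and jumps. Hence $\bar t\in X$.\qed
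\end{proof}

\begin{theorem}\label{thm:arity}
For $k\ge4$, the sequent $H_k$ is provable in $\Cyc$ but false in some rich forest. In particular it is not provable in $\IndAll$.
\end{theorem}
\begin{proof}
Take $k+1$ trees, with $r$ in the first and a single seed $\bar x$ having one entry in each of the others. Give each state the complement of the tree of $r$ as its region. Extend this forest to a rich one. For every $n$, the pair $(r,x_i)$ has the same $n$-type as $(r,z)$, for any sufficiently distant $z$ in the tree of $r$. Since $R(z)$ holds, Lemma~\ref{lem:henkin} gives $R(x_i)$. So all antecedents of $H_k$ are true. The cyclic proof is Proposition~\ref{prop:cyclic}.\qed
\end{proof}

\section{Adding Valid Schemes}\label{sec:schemes}

We now show that rich forests satisfy all valid schemes with $m\le k-3$ variables. For each instance we build a \emph{standard} structure that the scheme cannot tell apart from the forest. In it (H1) may fail, but only at seeds that are too spread out to be seen with $m$ variables.

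Fix such a scheme $\chi$, written with $\neg$, $\wedge$, $\exists$ and $\RTC$. Fix an instance of it, a rich forest $M$, and a tuple $\bar q$ in $M$ consisting of $r$ and values for the free variables of the instance. For a subformula $\psi$ of $\chi$, we write $[\psi]$ for the local condition defining its instance. Let $\rho\ge1$ bound the radii of these conditions, and put $l=|\bar q|+m+2$. Take $n$ much larger than $k$ and the finitely many constants arising below, which depend only on $\rho$, $l$, $k$ and $f$. Put $\delta=l(2n+3)$, and take $\ell$ sufficiently large in terms of $n$. Throughout, $\bar p$ extends $\bar q$ and has length at most $l$.

\subsection{Stages}

\begin{definition}[Stages]
A \emph{stage} is a structure on a $4$-regular graph with a distinguished tuple $\bar q$, finitely many components and finitely many seeds, such that:
\begin{itemize}
\item $Y$ holds only of states, and $\Theta$ holds except that (H1) may fail for \emph{wide} seeds, namely those with $m+3$ entries at distance more than $\delta$ from each other and from $\bar q$;
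\item every set of seeds of diameter $d\le\delta$ has at most $f(d)$ members;
\item the girth exceeds $2\ell$, and there are finitely many designated paths of length $\ell$, the \emph{links}, more than $\delta$ apart, such that deleting any one edge from each link leaves no cycle.
\end{itemize}
\end{definition}

In a stage, $\Nb_{n+1}(\bar p)$ contains no cycle and no wide seed, so it is a patch. Hence \emph{the $n$-type of $\bar p$ is realised in a rich forest}. Outside a suitable finite set, a stage consists of pendant ternary trees on which all regions are constant. We use two operations on stages.

\begin{lemma}[Inserting]\label{lem:insert}
For all $h$ and $c$ there is $h'\ge h$ such that the following holds when $n\ge h'$. Let the components of $U_0=\Nb_h(\bar p)$ in a stage $G$ be at least $h'$ apart. Let $P$ be a finite patch consisting of $U_0$ and further components $U_1,\dots,U_T$, each meeting at most $c$ seeds. Then $G$ extends to a stage by adding one tree around each $U_i$, so that $S$, and $Y$ on the states of $P$, agree with $P$. Every added seed is a seed of $P$, or has one entry in a new tree and another in $G\setminus U_0$.
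\end{lemma}
\begin{proof}
Add the trees and the seeds of $P$. On a new tree, a state lying in $P$ takes the value that $P$ gives to the nearest point of $U_i$. Other old states have no new points in their regions. Other new states have the union of the new trees as their region.

It remains to define on $G$ the region of each new state $\bar y$ lying in $P$. Choose an entry $w$ of $\bar y$ in some $U_i$ with $i\ge1$. Choose an edge of each link at distance more than $3\delta$ from $\bar p$. In the acyclic graph left by deleting these, choose an edge on the path between each two connected components of $U_0$, if there is one. Once all chosen edges are deleted, each component contains at most one component of $U_0$. Extend the region from it by nearest points, and leave the region empty on the other components. For one end $u$ of each chosen edge, add the seed $(w,u,\dots,u)$. The required axioms now hold.

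Take $L\ge2$ with $f(L)\ge c+4^kcl^2$. At most $4^kc$ states are assigned to each $U_i$. For these, choose the link edges more than $\delta$ apart. Choose the other edges more than $L$ apart, and at distance between $L$ and $h'$ from $U_0$. Both choices are possible when $h'$ and $\ell$ are large.

Consider a set of seeds of diameter $d\le\delta$ containing an added seed. All its members meet the same new tree. If it contains a seed added for a link edge, it is a singleton. Otherwise it has at most $f(L)$ members. If moreover $d<L$, it is a singleton or a set of seeds of diameter $d$ in $P$. So it obeys $f$.\qed
\end{proof}

The \emph{colour} of a point is the set of states lying in $\Nb_{\rho+1}(\bar p)$ whose regions contain it.

\begin{lemma}[Joining]\label{lem:join}
Take two disjoint pendant ternary trees of a stage, far from $\bar p$, the seeds and the links, whose roots have the same colour. Replace them by a path of any sufficiently large length between the roots, with fresh trees attached to restore the degrees. The result can be made a stage in which the new points have that colour. Each added seed has an entry on the path, and has two entries outside $\Nb_{\rho+1}(\bar p)$ that are more than $\delta$ apart.
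\end{lemma}
\begin{proof}
All edges chosen below lie on the new path, more than $3\delta$ from each other and from its ends. Attached trees take the values of their points of attachment.

An old region with equal values at the two roots is extended constantly. Any other old region changes at a newly chosen edge, with an end $z$. Its state has an entry $w\notin\Nb_{\rho+1}(\bar p)$, and we add the seed $(z,w,\dots,w)$, of \emph{generation} $1$.

Let $\bar y$ be a state of a seed of generation $a<m+3$. Choose two new edges, one on each side of $y_1$, and let the region of $\bar y$ be the part between them. For an end $z$ of each, add the seed $(z,y_1,\dots,y_a,z,\dots,z)$, of generation $a+1$. Seeds of generation $m+3\le k$ are wide, and their states get empty regions.

Only finitely many edges are needed, so a long path has room for them. Each added seed is at distance more than $\delta$ from every other seed. Finally, designate a central subpath of length $\ell$ as a link.\qed
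\end{proof}

\subsection{Witnesses and the Main Theorem}

\begin{lemma}[Witnesses]\label{lem:witness}
Let $\bar p$ in a stage consist of $\bar q$ and values for the free variables of a subformula of $\chi$. If the subformula is $\exists y\,\psi$ and $[\exists y\,\psi]$ holds, then finitely many operations produce a witness for $[\psi]$. If it is $\varphi^*(s,t)$ and $[\varphi^*(s,t)]$ holds, they produce a finite $[\varphi]$-path from $s$ to $t$. Any prescribed finite substructure can be left unchanged.
\end{lemma}
\begin{proof}
We shall use Lemma~\ref{lem:insert} with $h$ larger than the constants below, and with $c$ bounded in terms of $h$. Among $l^2+1$ sufficiently rapidly increasing candidates for $h$, one has no distance between parameters in $(2h+1,2h+h']$. We use that one, so that the components of $U_0$ are at least $h'$ apart.

We also use \emph{pullbacks}. Suppose a finite acyclic graph with a point $r$ is mapped to a forest, preserving $r$ and embedding each component. Pulling back $S$ and $Y$ along the map gives a patch.

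For the quantifier, take a witness $y$ in a rich forest realising the $n$-type of $\bar p$. If $y$ is within distance $2\rho+1$ of $\bar p$, the stage already has a witness. Otherwise, pull back to the disjoint union of $U_0$ and a copy of the ball of radius $\rho+1$ around $y$, and insert this patch. The $\rho$-type of $\bar py$ is preserved. The rest of the proof treats the closure.

\paragraph{Quiet points.}
Put $\rho_1=4\rho+4$. An \emph{obstacle} is a parameter, or an entry $x$ of a seed lying in $\Nb_{\rho_1}(\bar px)$. By the bound on $f$, in a forest or a stage there are $O(\sqrt e)$ obstacles within distance $e$ of any point, for $1\le e\le n/2$.

Suppose $x$ is more than $\rho_1$ from all obstacles, and $y$ is at distance $d\le2\rho+1$ from $x$. Then every seed lying in $\Nb_{\rho+1}(\bar pxy)$ lies in $\Nb_{\rho+1}(\bar p)$. So by (H3), the $\rho$-type of $\bar pxy$ is determined by $d$ and the colour of $x$. Also, the colour is constant along paths of such points $x$.

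Call a point \emph{quiet} if it is more than $N_0$ from all obstacles. We claim that, for a suitable constant $N_0\ge\rho_1$, every quiet point of a stage starts an infinite simple path that stays more than $\rho_1$ from all obstacles. Choose an edge of each link far from the point, and temporarily count its ends as obstacles. A non-backtracking walk avoiding them is simple. From a quiet point, take a random non-backtracking walk of length $N_1$ that does not start along a given edge. It comes within $\rho_1$ of a given obstacle at distance $e$ with probability at most $3^{\rho_1-e}$. These probabilities sum to less than $1/2$ if $N_0$ is large. The walk ends at a non-quiet point with probability $O(\sqrt{N_1}\,4^{N_0}3^{-N_1})$, which is less than $1/2$ if $N_1$ is large. So some walk avoids both events, and iterating proves the claim.

\paragraph{Realising a chain.}
We may assume $s\ne t$. By the proof of Lemma~\ref{lem:henkin}, there is an $n$-chain from $s$ to $t$ over the $n$-type of $\bar p$. Delete the steps with $a_\tau=b_\tau$. Identify $\Nb_n(\bar p)$ in each of its forests with the same set in the stage, so that the jumps fix it.

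Call a step \emph{long} if its ends are more than $2\rho+1$ apart, and \emph{quiet} if it is not long and both ends are quiet. These steps divide the chain into \emph{runs} of other steps, where a run may be a single position. In a run with at least one step, every position is within $N_0+2\rho+1$ of an obstacle. To reach distance $e$ from its start, the run must therefore pass $\Omega(e)$ obstacles, whereas there are only $O(\sqrt e)$. So each run stays within a constant distance $N_2$ of its start. As $n$ is much larger, the jumps identify a neighbourhood of the whole run in all its forests, including those of the steps just before and after it. We take $h\ge N_0+2N_2+2\rho_1$.

A run that comes within $2\rho+1$ of $\bar p$ lies well inside $U_0$, and we leave it there. This includes the first and last runs. If the $i$th run is not of this kind, let $U_i$ be a fresh copy of the set of points within $\rho+1$ of its positions. This is a tree of bounded size. Otherwise let $U_i$ be empty.

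Pull back $S$ and $Y$ to $U_0\sqcup U_i\sqcup U_{i+1}$ from the forest of the step between runs $i$ and $i+1$. These definitions agree on their overlaps, by the jumps. Make $S$ and $Y$ false on all other tuples. The result is a patch in which each $U_i$ meets boundedly many seeds, and we insert it. For each step that is not quiet, the pullback is bijective on $\Nb_\rho(\bar pa_\tau b_\tau)$ and preserves its type. So these steps are now $[\varphi]$-steps of the stage.

The ends $x$ and $y$ of a quiet step, of length $d\ge1$, keep their common colour. They are also still quiet, since each obstacle near them comes from one in the chain. Follow the infinite paths from $x$ and $y$ far into pendant trees, branching apart there if necessary. Join them by Lemma~\ref{lem:join}, so that the resulting non-backtracking walk from $x$ to $y$ has length divisible by $d$. For points $u,v$ that are $d$ steps apart on this walk, no added seed lies in $\Nb_{\rho+1}(\bar puv)$. So $\bar puv$ has the $\rho$-type of the original quiet step, and the walk yields a $[\varphi]$-path. Treat the quiet steps in turn, making each join far from the finitely many points that must be preserved.\qed
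\end{proof}

\begin{theorem}\label{thm:main}
For $k\ge4$, the sequent $H_k$ is provable in $\Cyc$, but not in the extension of $\IndAll$ by all instances of all valid schemes with at most $k-3$ variables.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:arity}, it suffices to show that the instance of $\chi$ fixed above holds in $M$. Start from the completion of $\Nb_{n+1}(\bar q)$, which is a stage, and preserve this neighbourhood from then on. Apply Lemma~\ref{lem:witness} along a fair enumeration. That is, every point is eventually deleted or permanently preserved together with its neighbours. Each subformula and tuple of preserved points is treated at some time after the $n$-neighbourhood of the tuple has been preserved. The witnesses produced are preserved with their $n$-neighbourhoods.

Let $G$ be the structure on the preserved points. Interpret each predicate letter of $\chi$, on tuples with at most $m$ distinct entries, by the local condition of the formula replacing it. We claim that each subformula $\psi$ of $\chi$ is defined by $[\psi]$ in $G$ under the \emph{standard} semantics.

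We use induction on $\psi$. The $n$-type of $\bar q$ with any $m+2$ further points of $G$ is realised in a rich forest. This settles the atomic and Boolean cases, and shows that $[\psi]$ implies $[\exists y\,\psi]$. It also shows that $[\varphi^*(s,\cdot)]$ holds at $s$ and is closed under $[\varphi]$, so it holds at the end of every finite $[\varphi]$-path from $s$. (Here we take $n$ to exceed the radius of this condition too.) The two converse implications follow from Lemma~\ref{lem:witness}.

Since $\chi$ is valid, $[\chi]$ holds of $\bar q$ in $G$. As $\bar q$ has the same $n$-type in $M$, the instance holds in $M$.\qed
\end{proof}

\begin{corollary}
No finite set of valid schemes, added to $\Ind$ or even to $\IndAll$, proves all sequents provable in $\Cyc$.
\end{corollary}

\section{The Systems with Pairs}\label{sec:pairs}

Cohen and Rowe also extend both systems by a constant $c$ and a binary function $\langle\cdot,\cdot\rangle$, with rules saying that the function is injective and never takes the value $c$. They show that the explicit system is then complete for the Henkin structures satisfying these rules \cite{CR18}.

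Here the obstruction disappears, because paths have lengths inside the model. As in the translations of \cite{GO,LW,SD}, a well-founded measure is all that is needed. We use the following theorem of Lee \cite{Lee}; see also \cite{BL}. Suppose the nodes of a finite graph carry numerical variables, and its edges carry constraints $x\ge y'$ and $x>y'$ between the variables of source and target. Suppose every infinite path has a thread of constraints that is strict infinitely often. Then each node has an expression $\min(\max V_1,\dots,\max V_a)$, where the $V_i$ are finite sets of lexicographically ordered tuples of variables and constants, whose value decreases along every transition satisfying the constraints.

\begin{theorem}\label{thm:pairs}
With the rules for pairs, $\Ind$ and $\Cyc$ prove the same sequents.
\end{theorem}
\begin{proof}
The cyclic system simulates the explicit one \cite{CR18}. For the converse it suffices to show that cyclic proofs are sound in every Henkin structure with pairs.

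Put $0=c$ and $\mathsf sx=\langle c,x\rangle$, and let $\mathcal N$ be the closure of $0$ under $\mathsf s$ in the sense of the structure. The usual inductions show that reachability under $\mathsf s$ is a discrete linear order on $\mathcal N$, in which every non-empty definable set has a least element. The latter property extends to lexicographically ordered tuples of bounded length.

By induction in each direction, $\varphi^*(s,t)$ holds exactly when, for some $i\in\mathcal N$, the pair $\langle t,i\rangle$ is reachable from $\langle s,0\rangle$ by steps $\langle x,j\rangle\mapsto\langle y,\mathsf sj\rangle$ with $\varphi(x,y)$. Call the least such $i$ the \emph{degree} of the formula. If $s\ne t$, unfolding this reachability gives $z$ such that $\varphi(z,t)$ holds and $\varphi^*(s,z)$ has smaller degree. So every valuation falsifying the conclusion of a rule yields one falsifying a premise, with degrees not increasing along traces and decreasing at progress points.

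Apply Lee's theorem to a cyclic proof, with one variable for the degree of each closure formula in each antecedent. The values of the ranking expressions at falsifying valuations of the nodes form a definable set with no least element. This set is therefore empty, and the end-sequent is true.\qed
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Cyclic proofs in transitive closure logic establish sequents that explicit induction misses at every arity. No set of valid $\Lone$ schemes with boundedly many variables repairs this, whereas a pairing function does.

The additional schemes in Theorem~\ref{thm:main} may be instantiated by formulas with closures of any arity, but they are themselves sentences of $\Lone$. We have not proved the corresponding statement for arbitrary valid schemes written in $\Lall$. It would follow from a version of Lemma~\ref{lem:witness} for paths of tuples. We also do not know whether the analogously defined sequents $H_2$ and $H_3$ are unprovable in $\IndAll$, since our bridge seeds use four entries.

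\end{document}
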